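\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Multidimensional Backward Stochastic Differential Equations\\ with Random Rough Drifts}
\author{Claude}
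\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study multidimensional backward stochastic differential equations (BSDEs) whose nonlinear rough drift is random: the vector field and the rough path may both depend on the past of the Brownian motion. We identify a condition on the drift, called tameness, under which bounded solutions are unique and stable. For a real-valued driver that is merely continuous and adapted, tameness is necessary and sufficient for well-posedness with all smooth compactly supported vector fields and all bounded terminal values. It holds for fractional Brownian motion, arbitrarily correlated with the Brownian motion, for every Hurst index in dimension one and for $H>1/4$ in any dimension. We also solve rough BSDEs with a nonlinear stochastic controlled vector field, a case left open by Liang and Tang and by Friz, Song, Zhang and Zhang. The solution is local for general systems. It is global for scalar equations, and for systems whose field obeys at infinity the bounds of a function homogeneous of degree one.
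\end{abstract}

\noindent\textit{MSC2020 subject classifications}: 60L20, 60H10, 60G22.

\section{Introduction}\label{S1}

Let $W$ be a Brownian motion and $\X$ a rough path. The BSDE with a rough drift (rough BSDE)
\begin{equation}\label{rbsde}
Y_t=\xi+\int_t^T f_r(Y_r,Z_r)\,dr+\int_t^T g(Y_r)\,d\X_r-\int_t^T Z_r\,dW_r,\qquad t\in[0,T],
\end{equation}
was introduced by Diehl and Friz \cite{DF}. They solve it for scalar $Y$ and bounded $\xi$, using the flow of a rough differential equation (RDE) to turn it into a quadratic BSDE. Direct arguments in the Young regime are due to Diehl and Zhang \cite{DZ} and, for drivers with jumps, to Becherer and Sun \cite{BS}. Liang and Tang \cite{LT} let $Y$ take values in $\R^k$. They solve \eqref{rbsde} when the data are small or $g$ is diagonal, and they build an intrinsic theory for affine drifts with random coefficients; see also \cite{FHTZ}. Recently Friz, Song, Zhang and Zhang \cite{FSZZ} gave an intrinsic theory of the nonlinear equation under the natural regularity condition on $g$. It is global for $k=1$, and it covers systems once a uniform bound on $Y$ is known.

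A basic feature of the classical theory \cite{PP} is that every coefficient may be an adapted process. This feature is missing for nonlinear rough drifts. In the works above, $\X$ is deterministic or independent of $W$. A nonlinear $g$ is deterministic too, apart from a dependence on an auxiliary It\^o process as in \cite{DF}. Liang and Tang explain in \cite[Section 5.1]{LT} why their method does not reach the equation
\begin{equation}\label{rbsde2}
Y_t=\xi+\int_t^T f_r(Y_r,Z_r)\,dr+\int_t^T g_r(\omega,Y_r)\,d\X_r-\int_t^T Z_r\,dW_r .
\end{equation}
The same extension is singled out as nontrivial in \cite{FSZZ}, although such fields are admitted in the forward theory of Friz, Hocquet and L\^e \cite{FHL}. Adapted drivers $X$ have been treated when they have finite variation \cite{PZ} or lie in the Young regime \cite{SZZ}.

Randomness creates two difficulties. First, the flow need not be uniformly close to the identity on any deterministic time interval, so one cannot solve backwards in finitely many small steps. Second, the covariation of $X$ and $W$ can be infinite, as in rough volatility models \cite{BFGMS}, and then left-point Riemann sums are not available.

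We treat both kinds of randomness in one framework. Let $\phi_{u,v}$ be the flow of the rough drift alone, run backwards from time $v$ to time $u$. The rough integral is the limit of the sums $\sum(\phi_{u,v}(Y_v)-Y_v)$; see Definition \ref{solud}. It needs no renormalization, and the solutions we construct are stable under adapted approximations of the drift. Throughout, $\xi$ is bounded and $f$ is Lipschitz (Assumption \ref{data}).

Our first result is an exact criterion. For a real continuous adapted process $X$, an \emph{$\eta$-chain} is a finite sequence of stopping times $0=\tau_0\le\dots\le\tau_J\le T$ such that $|X_t-X_{\tau_j}|\le\eta$ on $[\tau_j,\tau_{j+1}]$. Its \emph{length} is $N=\#\{j:\tau_j<\tau_{j+1}\}$. We call $X$ \emph{tame} if, for all $\eta,\mu>0$,
\begin{equation}\label{tame}
\inf\ \E\big[\ee^{\mu N}\one_{\{\tau_J<T\}}\big]=0,
\end{equation}
where the infimum runs over all $\eta$-chains.

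\begin{theorem}\label{T1}
For a real continuous adapted process $X$, the following are equivalent.
\begin{enumerate}[(i)]
\item $X$ is tame.
\item For all $k\ge1$, $g\in C_c^\infty(\R^k,\R^k)$ and $(\xi,f)$, equation \eqref{rbsde} has exactly one bounded solution.
\item For $k=2$, $f=0$ and all $g\in C_c^\infty(\R^2,\R^2)$ and $\xi$, it has at most one bounded solution.
\end{enumerate}
\end{theorem}

No variation or H\"older regularity of $X$ is assumed. Sufficiency holds for arbitrary adapted flows (Section \ref{S3}), and this gives the next two results.

\begin{theorem}\label{T2}
Let $X$ be an $e$-dimensional fractional Brownian motion with Hurst index $H$, adapted to the filtration of $W$. Assume that $e=1$ and $H\in(0,1)$, or that $H>1/4$ and $\X$ is the canonical lift. For $g\in C_b^\infty(\R^k,\R^{k\times e})$, equation \eqref{rbsde} has at most one bounded solution. If $y^\top g(y)=0$ outside a ball, it has exactly one.
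\end{theorem}

\begin{theorem}\label{T3}
Let $\X$ be a deterministic $\alpha$-H\"older rough path with $\alpha\in(1/3,1/2]$, not necessarily geometric. Let $(g,g')$ be a stochastic controlled vector field whose $i$th derivatives are of order $w(y)^{1-i}$, in the sense of Assumption \ref{scvf}. Then \eqref{rbsde2} has exactly one bounded solution
\begin{enumerate}[(i)]
\item on $[T-h,T]$ for some $h>0$, if $w\equiv1$ and $k$ is arbitrary;
\item on $[0,T]$, if $w\equiv1$ and $k=1$;
\item on $[0,T]$, if $w(y)=1+|y|$ and $k$ is arbitrary.
\end{enumerate}
\end{theorem}

In Theorem \ref{T3} the rough integral is the usual limit of compensated left-point sums. No smallness or diagonal structure is imposed.

The proofs combine several known ideas. We use the flow transformation of \cite{DF}, run forwards so that it stays adapted, and restart it at stopping times as in Cass, Litterer and Lyons \cite{CLL}. Solutions are compared through a convex function of two points, of the kind used by Kendall \cite{Ken} and Picard \cite{Pic} for martingales in manifolds. Each restart then costs only a fixed factor, which explains \eqref{tame}. The converse starts from a max-flow min-cut argument in the spirit of Lyons \cite{Lyo}. A random vector field is read as a rough path in a function space, as in \cite{BR,KM}.

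Our results have some limits. We do not treat unbounded terminal values, and we need more derivatives of $g$ than \cite{FSZZ}. Necessity of tameness is proved only for real-valued drivers.

Section \ref{S2} defines solutions, and Section \ref{S3} develops the theory for an adapted flow. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}.

\section{Preliminaries}\label{S2}

Let $W$ be $d$-dimensional, with augmented filtration $(\F_t)_{t\le T}$. We write $\E_\tau$ and $\PP_\tau$ for conditioning on $\F_\tau$. All stopping times, including first passage times, are capped at $T$. Increments are written $\delta X_{s,t}=X_t-X_s$. Let $B_R$ be the closed ball of radius $R$ in $\R^k$. For a map $\psi$ on $\R^k$ and a matrix $z\in\R^{k\times d}$ with columns $z_l$, put
\[
|\psi|_{n,R}=\max_{i\le n}\sup_{B_R}|D^i\psi|,\qquad D^2\psi[z]=\sum_{l=1}^d D^2\psi(z_l,z_l).
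\]
In a \emph{pair} $(Y,Z)$, the process $Y$ is continuous, adapted and $\R^k$-valued, and $Z$ is progressively measurable with $\int_0^T|Z_r|^2dr<\infty$ a.s. The pair is \emph{bounded} if $Y$ is essentially bounded. The following assumption is always in force.

\begin{assumption}\label{data}
The terminal value $\xi$ is bounded and $\F_T$-measurable. The generator $f$ is progressively measurable, $|f_t(0,0)|\le L$, and $|f_t(y,z)-f_t(\bar y,\bar z)|\le L(|y-\bar y|+|z-\bar z|)$.
\end{assumption}

\subsection{Adapted flows and solutions}

A family $\Lambda=(\Lambda_{u,v})_{u\le v}$ of $\F_v$-measurable random vectors is \emph{negligible} if
\[
\sum_{[u,v]\in\pi}H_u\Lambda_{u,v}\longrightarrow0\quad\text{in probability}
\]
as the mesh of the deterministic partition $\pi$ tends to zero, uniformly over $\F_u$-measurable real weights with $|H_u|\le1$. We use three elementary facts.
\begin{enumerate}[(N1)]
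\item Negligibility is preserved under sums and, by localization, under multiplication by $K_u$ for a continuous adapted process $K$.
\item If $\Lambda$ is negligible, then $\sum|\Lambda_{u,v}|^2\to0$ in probability. Indeed, stopping the weights shows that the partial sums $\Sigma_u$ tend to zero uniformly in probability, and $\sum|\Lambda_{u,v}|^2=|\Sigma_T|^2-2\sum\Sigma_u\cdot\Lambda_{u,v}$.
\item $\Lambda$ is negligible if $\sum|\Lambda_{u,v}|\to0$ in probability, or if $\sum(\E|\Lambda_{u,v}|^2+\E|\E_u\Lambda_{u,v}|)\to0$.
\end{enumerate}

\begin{definition}
An adapted flow is a family $(\phi_t)_{t\le T}$ of random $C^3$-diffeomorphisms of $\R^k$ such that $\phi_0=\id$, $\phi_t(y)$ is $\F_t$-measurable, and $D^i\phi_t(y)$ is continuous in $(t,y)$ for $i\le3$. We put $\phi_{s,t}=\phi_s^{-1}\circ\phi_t$.
\end{definition}

One should think of $\phi_{s,t}(y)$ as the value at time $s$ of the solution of $dy=-g(y)\,d\X$ that equals $y$ at time $t$.

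\begin{definition}\label{solud}
Let $F$ be progressively measurable and a.s.\ integrable in time, and put $S=-\int_0^\cdot F_r\,dr+\int_0^\cdot Z_r\,dW_r$. The pair $(Y,Z)$ has drift $F$ along $\phi$ if
\begin{equation}\label{defect}
\Lambda_{u,v}=\phi_{u,v}(Y_v)-Y_u-\delta S_{u,v}
\end{equation}
is negligible. It solves $\mathrm{BSDE}(\xi,f,\phi)$ if $Y_T=\xi$ and it has drift $f(Y,Z)$ along $\phi$.
\end{definition}

Summing \eqref{defect} gives \eqref{rbsde}, with the rough integral equal to the limit in probability of $\sum(\phi_{u,v}(Y_v)-Y_v)$. If $\phi$ is generated by an adapted $C^1$ driver, we recover the classical BSDE. The definition involves only $\phi_{u,v}$ near the range of $Y$ and for small $v-u$.

\begin{lemma}\label{ito}
The pair $(Y,Z)$ has drift $F$ along $\phi$ if and only if $\tilde Y_t=\phi_t(Y_t)$ satisfies
\begin{equation}\label{trans}
d\tilde Y=-\tilde F\,dt+\tilde Z\,dW,\qquad \tilde F=D\phi_t(Y)F-\tfrac12D^2\phi_t(Y)[Z],\qquad \tilde Z=D\phi_t(Y)Z.
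\end{equation}
In that case, after any stopping time $\tau$, \eqref{trans} also holds with $\psi\circ\phi_t$ in place of $\phi_t$, for every $\F_\tau$-measurable $C^2$ map $\psi$. In particular it holds with $\phi_{\tau,t}$.
\end{lemma}

\begin{proof}
Assume \eqref{trans}. The last assertions follow from It\^o's formula for $\psi(\tilde Y)$ and the chain rule. The choice $\psi=\phi_u^{-1}$ gives
\[
\Lambda_{u,v}=\int_u^v\Big(\tfrac12D^2\phi_{u,r}(Y_r)[Z_r]-(D\phi_{u,r}(Y_r)-I)F_r\Big)dr+\int_u^v(D\phi_{u,r}(Y_r)-I)Z_r\,dW_r .
\]
Almost surely, $D\phi_{u,r}(Y_r)-I$ and $D^2\phi_{u,r}(Y_r)$ tend to zero uniformly as $r-u\to0$. So the total variation of the drift part of $\sum H_u\Lambda_{u,v}$ and the quadratic variation of its martingale part tend to zero, uniformly in $H$. Hence $\Lambda$ is negligible.

Conversely, we have $\delta\tilde Y_{u,v}=\phi_u(Y_u+\delta S_{u,v}+\Lambda_{u,v})-\phi_u(Y_u)$. Expand to second order and sum over a partition of $[0,t]$. By (N1) and (N2), the terms containing $\Lambda$ vanish in the limit. The others converge as in the proof of It\^o's formula, and give \eqref{trans}.
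\end{proof}

On a stochastic interval $[\sigma,\rho]$ we take \eqref{trans} as the definition. An \emph{$\eps$-solution on $[\sigma,\rho]$} is a pair that has some drift $F$ along $\phi$ on this interval, with
\[
|F-f(Y,Z)|\le\eps(1+|Z|^2).
\]

\subsection{Rough differential equations}

Let $\X$ be either a geometric $p$-rough path over $E=\R^e$, or a two-step $p$-rough path with $p<3$ over a Banach space $E$. Write $\|\X\|_{p;[s,t]}$ for its homogeneous $p$-variation norm. Let $g\in Lip^\gamma(\R^k,\mathcal L(E,\R^k))$ with $\gamma>p+3$. We use the following classical facts; see \cite[Chapters 10 and 11]{FV} and \cite[Chapter 8]{FH}, applied also to the RDEs for the derivatives of the flow.

The RDE $dy=-g(y)\,d\X$ generates a flow of $C^3$-diffeomorphisms, which depends continuously on $\X$. If $\|\X\|_{p;[s,t]}\le1$, then
\begin{equation}\label{flowe}
\max_{i\le3}\sup_{\R^k}|D^i(\phi_{s,t}-\id)|\le C\|\X\|_{p;[s,t]} .
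\end{equation}
In the two-step case, with $(Dg\,g)(x\otimes x')=D(gx')(gx)$, we have uniformly in $y$
\begin{equation}\label{euler}
\phi_{s,t}(y)=y+g(y)\delta X_{s,t}+(Dg\,g)(y)\big(\delta X_{s,t}^{\otimes2}-\XX_{s,t}\big)+O\big(\|\X\|_{p;[s,t]}^3\big).
\end{equation}
If $\X$ is adapted, then $\phi$ is an adapted flow, and \eqref{rbsde} means $\mathrm{BSDE}(\xi,f,\phi)$. For a real continuous driver, $\phi_{s,t}$ is the flow of the ODE $y'=g(y)$ at time $\delta X_{s,t}$. Then \eqref{flowe} holds with $|\delta X_{s,t}|$ in place of $\|\X\|_{p;[s,t]}$.

\section{BSDEs driven by an adapted flow}\label{S3}

\begin{definition}
An $(R,\eta)$-chain for $\phi$ is a sequence of stopping times $0=\tau_0\le\dots\le\tau_J\le T$ with $|\phi_{\tau_j,t}-\id|_{3,R}\le\eta$ on $[\tau_j,\tau_{j+1}]$. Its length is $N=\#\{j:\tau_j<\tau_{j+1}\}$. The flow is tame if \eqref{tame} holds for all $R,\eta,\mu>0$, the infimum running over $(R,\eta)$-chains.
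\end{definition}

We never use in this section that $\F_0$ is trivial, so all its results hold on subintervals $[t_0,T]$.

\subsection{Uniqueness and stability}

\begin{theorem}\label{uniq}
Let $\phi$ be tame.
\begin{enumerate}[(i)]
\item $\mathrm{BSDE}(\xi,f,\phi)$ has at most one bounded solution.
\item Let $\phi^n$ be adapted flows, and let $(Y^n,Z^n)$ be uniformly bounded solutions of $\mathrm{BSDE}(\xi^n,f,\phi^n)$. Suppose that, in probability, $\xi^n\to\xi$ and $\sup_t|\phi^n_t-\phi_t|_{2,R}\to0$ for every $R$. Then $\mathrm{BSDE}(\xi,f,\phi)$ has a bounded solution $(Y,Z)$, and
\begin{equation}\label{conv}
\sup_{t\le T}|Y^n_t-Y_t|+\int_0^T|Z^n_r-Z_r|^2dr\longrightarrow0\quad\text{in probability.}
\end{equation}
\end{enumerate}
\end{theorem}

The proof rests on the following estimate for one step of a chain. For two pairs we write $\Delta Y=Y-\bar Y$ and $\Delta Z=Z-\bar Z$.

\begin{lemma}\label{step}
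For each $R\ge1$ there are $\eta\in(0,1)$ and $K>1$, depending only on $R$, $L$ and $T$, with the following property. Let $\tau\le\sigma\le\rho$ be stopping times such that, on $\{\sigma<\rho\}$, we have $|\phi_{\tau,t}-\id|_{3,R}\le\eta$ for $t\in[\sigma,\rho]$. Let $(Y,Z)$ and $(\bar Y,\bar Z)$ be $\eps$-solutions on $[\sigma,\rho]$ with values in $B_R$, where $\eps\le\eta$. Then
\begin{equation}\label{stepe}
|\Delta Y_\sigma|^2+\E_\sigma\int_\sigma^\rho|\Delta Z_r|^2dr\le K^{\one_{\{\sigma<\rho\}}}\big(\E_\sigma|\Delta Y_\rho|^2+\eps\big).
\end{equation}
\end{lemma}

\begin{proof}
We work on $\{\sigma<\rho\}$. Constants $C$ depend on $R,L,T$ but not on $\eta$. Tildes refer to \eqref{trans} for $\phi_{\tau,t}$, so $\tilde Y$ lies in $B_{R+1}$.

We have $|\tilde F|\le C(1+|Z|)+C\eta|Z|^2$. For small $\eta$, the drift of $|\tilde Y|^2$ is therefore at least $\frac14|Z|^2-C$. The same holds for the second pair. With $\mathcal Z^2=|Z|^2+|\bar Z|^2$, localization gives
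\begin{equation}\label{Zbound}
\E_\sigma\int_\sigma^\rho\mathcal Z_r^2\,dr\le C .
\end{equation}

Put $\kappa=1/(32(R+1)^2)$ and, for $y,\bar y\in B_{R+1}$,
\[
\Psi(y,\bar y)=|y-\bar y|^2\big(1+\kappa|y|^2+\kappa|\bar y|^2\big),\qquad
Q=|z-\bar z|^2+|y-\bar y|^2\big(|z|^2+|\bar z|^2\big).
\]
Then $|y-\bar y|^2\le\Psi\le2|y-\bar y|^2$. For vectors $z,\bar z\in\R^k$, half the second derivative of $\Psi$ in the direction $(z,\bar z)$ is at least
\[
|z-\bar z|^2+4\kappa\,\big((y-\bar y)\cdot(z-\bar z)\big)(y\cdot z+\bar y\cdot\bar z)+\kappa|y-\bar y|^2(|z|^2+|\bar z|^2).
\]
The middle term is bounded in modulus by $\frac12|z-\bar z|^2+\frac\kappa2|y-\bar y|^2(|z|^2+|\bar z|^2)$. Summing over columns, we obtain for matrices $z,\bar z$ and vectors $a,\bar a$
\begin{equation}\label{Psi}
\tfrac12D^2\Psi[(z,\bar z)]\ge\tfrac\kappa2Q,\qquad
|D\Psi(a,\bar a)|\le C|y-\bar y||a-\bar a|+C|y-\bar y|^2(|a|+|\bar a|).
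\end{equation}

Now let $Q$ and $\tilde Q$ be evaluated along the original and the transformed pairs. We have
\[
|\Delta\tilde Y-\Delta Y|\le\eta|\Delta Y|,\qquad |\tilde Z-Z|\le\eta|Z|,\qquad |\Delta\tilde Z-\Delta Z|\le\eta\big(|\Delta Z|+|\Delta Y|\mathcal Z\big),
\]
and the second bound also holds for $\bar Z$. Hence $\tilde Q\ge Q/2$ for small $\eta$. Using the bound on the third derivative of $\phi_{\tau,t}$, we also get
\begin{align*}
|\Delta\tilde F|&\le C\big(|\Delta Y|+Q^{1/2}\big)+C\eta\big(|\Delta Y|\mathcal Z^2+|\Delta Z|\mathcal Z\big)+C\eps(1+\mathcal Z^2),\\
|\tilde F|+|\tilde{\bar F}|&\le C(1+\mathcal Z)+C\eta\mathcal Z^2 .
\end{align*}
By \eqref{Psi} and Young's inequality, for small $\eta$ the drift of $\Psi(\tilde Y,\tilde{\bar Y})$ is at least
\[
\big(\tfrac\kappa4-C\eta\big)Q-C|\Delta Y|Q^{1/2}-C|\Delta Y|^2-C\eps(1+\mathcal Z^2)\ \ge\ \tfrac\kappa8|\Delta Z|^2-C\Psi-C\eps(1+\mathcal Z^2).
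\]
Multiply $\Psi$ by $\ee^{Ct}$, take conditional expectations and use \eqref{Zbound}. This gives \eqref{stepe}.
\end{proof}

\begin{proposition}\label{cauchy}
Let $\phi$ be tame. Let $(Y^n,Z^n)$ be $\eps_n$-solutions on $[0,\rho_n]$ with values in a fixed ball $B_R$, extended by $(Y^n_{\rho_n},0)$ after $\rho_n$. Assume that $\eps_n\to0$, $\PP(\rho_n<T)\to0$, and $Y^n_T\to\xi$ in probability. Then \eqref{conv} holds for some bounded solution $(Y,Z)$ of $\mathrm{BSDE}(\xi,f,\phi)$.
\end{proposition}

\begin{proof}
Take $\eta$ and $K$ from Lemma \ref{step}, and fix $a>0$. By tameness there is an $(R,\eta)$-chain with $\E[K^N\one_{\{\tau_J<T\}}]\le a$. Let $\Delta$ denote the difference of the pairs with large indices $n$ and $n'$. Put $\rho=\rho_n\wedge\rho_{n'}$ and $\eps=\eps_n\vee\eps_{n'}$.

For a stopping time $\sigma\le\tau_J\wedge\rho$, set
\[
\sigma_j=(\tau_j\wedge\rho)\vee\sigma,\qquad N_j=\#\{i<j:\sigma_i<\sigma_{i+1}\}.
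\]
On $\{\sigma_j<\sigma_{j+1}\}$ we have $[\sigma_j,\sigma_{j+1}]\subset[\tau_j,\tau_{j+1}]$. So $N_J\le N$, and Lemma \ref{step} applies on $[\sigma_j,\sigma_{j+1}]$. Moreover $N_{j+1}$ is $\F_{\sigma_j}$-measurable. Multiply \eqref{stepe} by $K^{N_j}$, take expectations and sum over $j$. The result is
\begin{align*}
\E\Big[|\Delta Y_\sigma|^2+\int_\sigma^{\tau_J\wedge\rho}|\Delta Z_r|^2dr\Big]
&\le\E\big[K^N|\Delta Y_{\tau_J\wedge\rho}|^2\big]+JK^J\eps\\
&\le4R^2a+K^J\big(4R^2\PP(\rho<T)+\E|\Delta Y_T|^2+J\eps\big).
\end{align*}
As $n,n'\to\infty$, the right side tends to $4R^2a$, and $\limsup\PP(\tau_J\wedge\rho<T)\le a$.

We use this with $\sigma=0$, and with $\sigma$ the first time at which $|\Delta Y|$ reaches a given level, capped at $\tau_J\wedge\rho$. Since $a$ is arbitrary, $(Y^n,Z^n)$ is Cauchy in the sense of \eqref{conv}. The limit is bounded and has terminal value $\xi$. Each term of \eqref{trans} converges in probability, so the limit is a solution.
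\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
For (i), apply Proposition \ref{cauchy} to a sequence alternating between two solutions.

For (ii), let $|Y^n|\le R$ and put $\psi^n_t=\phi_t^{-1}\circ\phi^n_t$. Let $\rho_n$ be the first time at which $|\psi^n_t-\id|_{2,R}\ge\eps_n$. If $\eps_n\to0$ slowly enough, then $\PP(\rho_n<T)\to0$. By Lemma \ref{ito} and the chain rule, the pair $(\psi^n_t(Y^n),D\psi^n_t(Y^n)Z^n)$ has drift
\[
D\psi^n_t(Y^n)f(Y^n,Z^n)-\tfrac12D^2\psi^n_t(Y^n)[Z^n]
\]
along $\phi$. It is therefore a $C\eps_n$-solution on $[0,\rho_n]$, and Proposition \ref{cauchy} applies.
\end{proof}

\subsection{Existence}

A splitting scheme reduces existence to an a priori bound.

\begin{lemma}\label{scheme}
Let $\phi$ be tame and $R\ge4+2\|\xi\|_\infty$. Suppose that, for some $\eps_0>0$, every $\eps_0$-solution on a stochastic interval $[\sigma,\rho]$ with values in $B_R$ and with $|Y_\rho|\le\|\xi\|_\infty$ in fact takes values in $B_{R/2}$. Then $\mathrm{BSDE}(\xi,f,\phi)$ has a solution with values in $B_{R/2}$.
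\end{lemma}

\begin{proof}
Let $\eps$ be small. Put $\sigma_0=0$, and let $\sigma_{j+1}$ be the first time after $\sigma_j$ at which $|\phi_{\sigma_j,t}-\id|_{2,R}\ge\eps$, capped at $\sigma_j+\eps$. By continuity, a.s.\ $\sigma_j=T$ for large $j$. Choose $J$ with $\PP(\sigma_J<T)\le\eps$, and set $Y_{\sigma_J}=\E_{\sigma_J}\xi$.

We argue by backward induction. Suppose that a $C\eps$-solution with values in $B_{R/2}$ has been built on $[\sigma_{j+1},\sigma_J]$. By \cite{PP}, the classical BSDE with generator $f$ and terminal value $\phi_{\sigma_j,\sigma_{j+1}}(Y_{\sigma_{j+1}})$ has a solution $(U,\zeta)$ on $[\sigma_j,\sigma_{j+1}]$. It\^o's formula gives $1+|U_t|^2\le\ee^{C\eps}\,\E_t[1+|U_{\sigma_{j+1}}|^2]$, so $|U|\le R/2+1$. On this interval define
\[
Y_t=\phi_{\sigma_j,t}^{-1}(U_t),\qquad Z_t=D\phi_{\sigma_j,t}(Y_t)^{-1}\zeta_t .
\]
The map $y\mapsto U_t+y-\phi_{\sigma_j,t}(y)$ is a contraction of $B_R$ into itself, and its fixed point is $Y_t$. Hence $Y_t\in B_R$. By Lemma \ref{ito}, $(Y,Z)$ has drift
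\[
D\phi_{\sigma_j,t}(Y)^{-1}\big(f(U,\zeta)+\tfrac12D^2\phi_{\sigma_j,t}(Y)[Z]\big)
\]
along $\phi$. So it is a $C\eps$-solution on $[\sigma_j,\sigma_J]$, with $C$ depending only on $R$ and $L$. If $C\eps\le\eps_0$, the hypothesis confines it to $B_{R/2}$, and the induction continues. Let $\eps\to0$ and apply Proposition \ref{cauchy}.
\end{proof}

\begin{theorem}\label{sphere}
Let $\phi$ be tame. Suppose that $|\phi_t(y)|\vee R_0=|y|\vee R_0$ for some constant $R_0$ and all $t,y$. Then $\mathrm{BSDE}(\xi,f,\phi)$ has exactly one bounded solution. Its bound depends only on $T,L,R_0$ and $\|\xi\|_\infty$.
\end{theorem}

\begin{proof}
Put $x=(|y|^2-R_0^2)^+$ and $V(y)=1+x^3$, so that $V\circ\phi_t=V$. Consider an $\eps$-solution on $[\sigma,\rho]$ with values in $B_R$, where $6\eps R\le1$. By Lemma \ref{ito}, $V(Y)$ is an It\^o process with drift
\[
\tfrac12D^2V(Y)[Z]-DV(Y)F\ge3x^2|Z|^2-6x^2|Y||F|\ge-Cx^2(1+|Y|^2)\ge-C'V(Y).
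\]
Here $C'$ depends only on $L$ and $R_0$. Thus $V(Y_t)\le\ee^{C'T}\|V(Y_\rho)\|_\infty$, which does not involve $R$. Lemma \ref{scheme} applies for large $R$, and Theorem \ref{uniq} gives uniqueness.
\end{proof}

No invariant region is needed if the flow satisfies conditional estimates. Let $w\equiv1$ or $w(y)=1+|y|$. Call $D(x)=\{y:|y-x|\le w(x)/4\}$ the \emph{cell} of $x$.

\begin{assumption}\label{cond}
For every $\eta>0$ there is $C_\eta$ such that, for all $x\in\R^k$, $s\in[0,T]$ and $h>0$,
\[
\PP_s\Big(\max_{i\le3}\ \sup_{s\le t\le(s+h)\wedge T}\ \sup_{y\in D(x)}w(y)^{i-1}|D^i(\phi_{s,t}-\id)(y)|>\eta\Big)\le C_\eta h^2\quad\text{a.s.}
\]
\end{assumption}

\begin{theorem}\label{global}
Under Assumption \ref{cond}, the flow is tame, and $\mathrm{BSDE}(\xi,f,\phi)$ has exactly one bounded solution
\begin{enumerate}[(i)]
\item on $[T-h,T]$ for some $h>0$, if $w\equiv1$;
\item on $[0,T]$, if $w\equiv1$ and $k=1$;
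\item on $[0,T]$, if $w(y)=1+|y|$.
\end{enumerate}
The number $h$ and the bound on $Y$ depend only on $k,T,L,\|\xi\|_\infty$ and the constants $C_\eta$.
\end{theorem}

\begin{proof}
\emph{Step 1: tameness.} For $R\ge2$ put
\[
[\psi]_R=\max_{i\le3}\sup_{y\in B_R}w(y)^{i-1}|D^i(\psi-\id)(y)|,
\]
and let $n(R)$ be the number of cells needed to cover $B_R$. Then $n(R)\le CR$ in case (ii), and $n(R)\le C\log R$ in case (iii). The supremum in Assumption \ref{cond} is continuous in $s$. Approximating a stopping time $\tau$ from above by simple ones and using Fatou's lemma, we get
\begin{equation}\label{exit}
\PP_\tau\Big(\sup_{\tau\le t\le(\tau+h)\wedge T}[\phi_{\tau,t}]_R\ge\eta\Big)\le C_{\eta/2}\,n(R)h^2 .
\end{equation}

Given $R,\eta,\mu$, choose $h$ so that the right side is some $q<\ee^{-\mu}$. Let $\tau_{j+1}$ be the first time after $\tau_j$ at which $[\phi_{\tau_j,t}]_R\ge\eta$, capped at $\tau_j+h$. This defines an $(R,(1+R)\eta)$-chain. If $\tau_J<T$, then at most $l=\lfloor T/h\rfloor$ of its steps have duration $h$. Hence $\PP(\tau_J<T)\le J^lq^{J-l}$ for $J\ge l$, and $\ee^{\mu J}\PP(\tau_J<T)\to0$. So $\phi$ is tame, and uniqueness follows.

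\emph{Step 2: a Lyapunov function.} Put $V(t,y)=\cosh(\ee^{2Lt}y)$ in case (ii), and $V(t,y)=1+|y|^2$ in case (iii). We claim that there are $\eta_0>0$ and $K>1$, \emph{independent of $R$}, with the following property. If $[\phi_{\tau,t}]_R\le\eta_0$ on $[\tau,\tau']$ and $\eps\le\eta_0/R$, then every $\eps$-solution with values in $B_R$ satisfies
\begin{equation}\label{lyap}
V(\tau,Y_\tau)\le K\,\E_\tau V(\tau',Y_{\tau'}).
\end{equation}
To see this, use \eqref{trans} for $\phi_{\tau,t}$ with $\eta_0$ small. In both cases $V(t,\tilde Y)/V(t,Y)$ is bounded above and below by positive constants. In case (ii),
\[
|\tilde F|\le C+2L|\tilde Y|+\tfrac12|\tilde Z|^2 .
\]
The second term is compensated by $\partial_tV$, and the third by $\frac12\partial_y^2V|\tilde Z|^2$. In case (iii),
\[
|\tilde Y||\tilde F|\le C(1+|Y|)(1+|Y|+|Z|)+C\eta_0|Z|^2,
\]
and the terms in $Z$ are absorbed by $|\tilde Z|^2$. In both cases the drift of $V(t,\tilde Y)$ is at least $-CV(t,\tilde Y)$, with $C$ independent of $R$. This proves \eqref{lyap}.

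\emph{Step 3: iteration.} Choose $h=c\,n(R)^{-1/2}$ so that the right side of \eqref{exit}, with $\eta=\eta_0$, is at most $1/(2K)$. Consider such an $\eps$-solution on $[\sigma,\rho]$, and a stopping time $\tau$ in this interval. Cover $[\tau,(\tau+h)\wedge\rho]$ by restarting the flow whenever $[\,\cdot\,]_R$ reaches $\eta_0$. The number $N$ of steps satisfies $\PP_\tau(N>j)\le(2K)^{-j}$, so $\E_\tau K^N\le2K$. Iterate \eqref{lyap} over $j$ steps and let $j\to\infty$. The contribution of $\{N>j\}$ is $O(2^{-j})$, and we get
\begin{equation}\label{block}
V(\tau,Y_\tau)\le2K\,\big\|V\big((\tau+h)\wedge\rho,Y_{(\tau+h)\wedge\rho}\big)\big\|_\infty .
\end{equation}
Suppose $|Y_\rho|\le\|\xi\|_\infty$. Using \eqref{block} at most $1+T/h$ times gives $V(t,Y_t)\le C\exp(C\sqrt{n(R)})$. Thus $|Y|\le C\sqrt R$ in case (ii), and $|Y|\le C\exp(C\sqrt{\log R})$ in case (iii). For large $R$ both bounds are below $R/2$, and Lemma \ref{scheme} applies.

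For (i), take $V$ and $K$ as in case (iii), and fix $R$ large enough that $2K(1+\|\xi\|_\infty^2)\le R^2/4$. The bracket $[\,\cdot\,]_R$ with weight $1+|y|$ is at most $(1+R)^2$ times the bracket with weight $1$. So \eqref{exit} gives \eqref{block} for some $h>0$. On $[T-h,T]$, one application of \eqref{block} confines $Y$ to $B_{R/2}$, and Lemma \ref{scheme} applies again.
\end{proof}

\begin{remark}
Deterministic flows are tame. By Theorem \ref{uniq}(ii), for Lipschitz $f$ and a deterministic drift our solutions agree with those defined by smooth approximation in \cite{DF,LT}. In the setting of Theorem \ref{sphere}, the same statement gives a Wong--Zakai theorem for all adapted approximations that preserve the spheres.
\end{remark}

\section{An exact criterion for real-valued drivers}\label{S4}

\begin{proof}[Proof of Theorem \ref{T1}]
For small $\eta$, an $\eta$-chain for $X$ is an $(R,C\eta)$-chain for $\phi$. If $g$ has compact support, then $\phi_t$ is the identity outside a ball. So (i) implies (ii) by Theorem \ref{sphere}, and (ii) clearly implies (iii).

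Now assume that $X$ is not tame, with $X_0=0$. Fix $\eta,\mu>0$ for which the infimum in \eqref{tame} is some $a>0$. Put $\theta_0=0$, and let $\theta_{j+1}$ be the first time after $\theta_j$ at which $|X_t-X_{\theta_j}|=\eta$. Almost surely $\theta_j=T$ for large $j$. We abbreviate $\E_{\theta_j}$ to $\E^j$.

\emph{Step 1: an optimal stopping problem.} Set $v^J_J=\one_{\{\theta_J<T\}}$ and, for $j<J$,
\begin{equation}\label{bellman}
v^J_j=\min\big\{\one_{\{\theta_j<T\}},\ \ee^\mu\,\E^jv^J_{j+1}\big\}.
\end{equation}
Let $\nu$ be the first $j$ with $v^J_j=\one_{\{\theta_j<T\}}$. Then $v^J_0=\E[\ee^{\mu\nu}\one_{\{\theta_\nu<T\}}]$. The times $\theta_{j\wedge\nu}$ form an $\eta$-chain of length at most $\nu$, so $v^J_0\ge a$. As $J$ increases, $v^J_j$ decreases to a limit $v_j$. The limit satisfies \eqref{bellman}, and $v_0\ge a$.

On $\{v_{j+1}>0\}$ we have $\theta_{j+1}<T$, so $\delta X_{\theta_j,\theta_{j+1}}=\pm\eta$. We can therefore choose an $\F_{\theta_j}$-measurable sign $s_j$ such that
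\begin{equation}\label{sign}
q_j:=v_{j+1}\one_{\{\delta X_{\theta_j,\theta_{j+1}}=s_j\eta\}}\quad\text{satisfies}\quad\E^jq_j\ge\tfrac12\ee^{-\mu}v_j .
\end{equation}

\emph{Step 2: a martingale that guesses the signs.} Let $c>0$ be the probability that a Brownian motion started at $-1$ hits $1$ before $-2$ and before time $1$. Put $K=4\ee^\mu/c$. We construct a continuous martingale $y$ with $|y|\le2$, and a nonnegative $(\F_{\theta_j})$-martingale $(M_j)$, such that
\begin{equation}\label{induct}
M_j\le K^jv_j,\qquad y_{\theta_j}\in\{-1,1\}\ \text{ on }\{M_j>0\}.
\end{equation}
Start with $y_0=1$ and $M_0=v_0$. Suppose the construction has reached $\theta_j$. On $\{M_j=0\}$, keep $y$ constant and put $M_{j+1}=0$.

On $\{M_j>0\}$ we have $\theta_j<T$, and hence $\theta_j<\theta_{j+1}$. For $h>0$, let $y^h_t=y_{\theta_j}+h^{-1/2}\delta W^1_{\theta_j,t}$, stopped at the first time at which one of the following occurs:
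\[
y^h_t=s_j,\qquad |y^h_t|=2,\qquad \Big|\int_{\theta_j}^t\delta X_{\theta_j,r}\,dy^h_r\Big|=\frac\eta2,\qquad t=(\theta_j+h)\wedge\theta_{j+1}.
\]
Let $G^h$ be the event that $y^h$ is stopped at the value $s_j$. Let $\hat G^h$ be the event that $\theta_j+h\le T$ and that the unstopped process hits $s_j$ by time $\theta_j+h$, before leaving $(-2,2)$.

The stochastic integral above has quadratic variation at most $\sup_{\theta_j\le r\le(\theta_j+h)\wedge T}|\delta X_{\theta_j,r}|^2$, which tends to zero with $h$. So $\one_{G^h}-\one_{\hat G^h}\to0$ in probability on $\{M_j>0\}$. The event $\hat G^h$ is measurable at time $(\theta_j+h)\wedge T$. On $\{\theta_j+h\le T\}$, its conditional probability given $\F_{\theta_j}$ is a variable $c_j\in\{c,1\}$ that does not depend on $h$. By right-continuity of the filtration, $\E_{(\theta_j+h)\wedge T}\,q_j\to\E^jq_j$ in $L^1$. Consequently, on $\{M_j>0\}$,
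\[
\E^j[q_j\one_{G^h}]\longrightarrow c_j\,\E^jq_j\quad\text{in probability as }h\to0 .
\]

Take a sequence $h_n\to0$ along which this convergence is almost sure. Let $h$ be its first term with $\E^j[q_j\one_{G^h}]\ge\frac c2\E^jq_j$. This choice is $\F_{\theta_j}$-measurable, and \eqref{sign} gives $\E^j[q_j\one_{G^h}]\ge v_j/K$. Put $y=y^h$ on $[\theta_j,\theta_{j+1}]$, and
\[
M_{j+1}=M_j\,\frac{q_j\one_{G^h}}{\E^j[q_j\one_{G^h}]} .
\]
Then $\E^jM_{j+1}=M_j$, and \eqref{induct} holds for $j+1$.

Define $\bar M_t=\E_tM_{j+1}$ for $t\in[\theta_j,\theta_{j+1}]$. This is a continuous local martingale on $[0,T]$, and on that interval
\begin{equation}\label{Mbound}
0\le\bar M_t\le K^{j+1}\one_{\{M_j>0\}} .
\end{equation}
We have $\bar M_0\ge a$. Since $v_j=0$ on $\{\theta_j=T\}$, we also have $\bar M_T=0$.

\emph{Step 3: two solutions.} Put $I_t=y_tX_t-\int_0^tX_r\,dy_r$. For $t\in[\theta_j,\theta_{j+1}]$,
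\[
\delta I_{\theta_j,t}=y_t\,\delta X_{\theta_j,t}-\int_{\theta_j}^t\delta X_{\theta_j,r}\,dy_r\ge-\tfrac52\eta .
\]
On $\{M_{j+1}>0\}$ we have $y_{\theta_{j+1}}=s_j$ and $\delta X_{\theta_j,\theta_{j+1}}=s_j\eta$, so $\delta I_{\theta_j,\theta_{j+1}}\ge\eta/2$. Choose $\lambda$ with $\ee^{\lambda\eta/2}=K$. Then $\ee^{\lambda I_t}\ge K^{j-5}$ on $\{M_j>0\}$ for $t\in[\theta_j,\theta_{j+1}]$. By \eqref{Mbound}, the process
\[
u_t=K^{-6}\bar M_t\,\ee^{-\lambda I_t}
\]
takes values in $[0,1]$, with $u_0>0$ and $u_T=0$.

Consider the field $g(y,u)=(0,\lambda yu)$, whose flow is $\phi_t(y,u)=(y,u\,\ee^{\lambda yX_t})$. Write $dy=z\,dW$ and $K^{-6}d\bar M=\ee^{\lambda I}\zeta\,dW$. The process $\tilde u=u\,\ee^{\lambda yX}$ equals $K^{-6}\bar M\exp(\lambda\int_0^\cdot X\,dy)$, so
\[
d\tilde u=\ee^{\lambda yX}\Big[(\zeta+\lambda Xu\,z)\,dW+\big(\lambda X\,z\cdot\zeta+\tfrac12\lambda^2X^2u|z|^2\big)dt\Big].
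\]
This is \eqref{trans} for $Y=(y,u)$, $Z=(z,\zeta)$ and $F=0$. The pair $Y=(y,0)$, $Z=(z,0)$ also satisfies \eqref{trans}. Both have the terminal value $(y_T,0)$.

Finally, multiply $g$ by a smooth cutoff that equals one near $[-2,2]\times[0,1]$. Definition \ref{solud} is local, so both pairs remain solutions. This contradicts (iii).
\end{proof}

\begin{remark}\label{examples}
Taking $\tau_j=\theta_j$ shows that $X$ is tame if, for every $\eta$, $\PP(\theta_J<T)$ decays faster than every exponential in $J$.

An exponential rate is not enough. Let $M\ge0$ be a continuous local martingale with $M_0=1$ and $M_T=0$, and put $X_t=\log\max_{s\le t}M_s$. Then $X$ is nondecreasing and $X_T$ has the standard exponential law. Along any $\eta$-chain $M\le\ee^{\eta N}$, so
\[
1=\E M_{\tau_J}\le\E[\ee^{\eta N}\one_{\{\tau_J<T\}}],
\]
and $X$ is not tame.

On the other hand, tameness forces no moments. The process $\zeta\,(t-T/2)^+$ is tame for every $\F_{T/2}$-measurable $\zeta$, because a chain may stop at $T/2$ when $|\zeta|$ is large.
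\end{remark}

\section{Application to fractional Brownian drivers}\label{S5}

\begin{proof}[Proof of Theorem \ref{T2}]
If $y^\top g(y)=0$ outside a ball, then the flow preserves all large spheres. This is clear for smooth drivers, and follows in general by approximation. By Theorems \ref{uniq} and \ref{sphere}, it remains to prove tameness.

The Cameron--Martin space of $X$ embeds continuously in the space of paths of finite $q$-variation. Here $q=1$ if $H\ge1/2$, and $q>(H+1/2)^{-1}$ is arbitrary if $H<1/2$; see \cite{FVe}. In all cases we may take $q<2$.

Let $e=1$. Let $n_\eta(x)$ be the largest number of non-overlapping intervals over which a continuous path $x$ has an increment of modulus at least $\eta$. Then
\[
n_\eta(x+h)\le n_{\eta/2}(x)+\big(2|h|_{q\text{-var}}/\eta\big)^q .
\]
Choose $m$ with $\PP(n_{\eta/2}(X)\le m)\ge1/2$. Borell's isoperimetric inequality gives
\[
\PP\big(n_\eta(X)>m+(Cr/\eta)^q\big)\le\ee^{-r^2/2},\qquad r>0 .
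\]
Since $\theta_J<T$ implies $n_\eta(X)\ge J$, we get $\PP(\theta_J<T)\le C\exp(-cJ^{2/q})$. So $X$ is tame by Remark \ref{examples}, and so is its flow.

Let $H>1/4$. Choose $p>1/H$ and $q<2$ as above, with $1/p+1/q>1$. Let $\tau_{j+1}$ be the first time after $\tau_j$ at which $\|\X\|_{p;[\tau_j,t]}\ge\eta$. Under this condition on $p$ and $q$, the tail estimate of Cass, Litterer and Lyons \cite[Section 6]{CLL} states that
\[
\PP(\tau_J<T)\le C\exp(-cJ^{2/q});
\]
see also \cite[Section 11.2]{FH}. The lift is adapted, so the $\tau_j$ are stopping times. By \eqref{flowe}, for $\eta\le1$ they form an $(R,C\eta)$-chain. Since $2/q>1$, the flow is tame.
\end{proof}

\begin{remark}
The proof uses only the law of $X$, so its dependence on $W$ is arbitrary. Some confinement is needed for bounded solutions to exist. If $k=1$, $g\equiv1$ and $f=0$, then $Y_t=\E_t[\xi+X_T]-X_t$. This is unbounded when $H\ne1/2$ and $X$ generates the filtration.
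\end{remark}

\section{BSDEs with a stochastic controlled rough drift}\label{S6}

In this section $\X=(X,\XX)$ is a deterministic two-step $\alpha$-H\"older rough path over $\R^e$, with $\alpha\in(1/3,1/2]$. The weight $w$ is $1$ or $1+|y|$. The following is a weighted, smoother version of the stochastic controlled vector fields of \cite{FHL}.

\begin{assumption}\label{scvf}
The fields $g$ and $g'$ are progressively measurable, take values in $\mathcal L(\R^e,\R^k)$ and $\mathcal L(\R^e\otimes\R^e,\R^k)$, and are of class $C^{k+7}$ in $y$. For each $m\ge2$ there is $C_m$ such that, for all $i\le k+7$, $y\in\R^k$ and $s\le t$, almost surely
\begin{align*}
|D^ig_s(y)|+|D^ig'_s(y)|&\le C_m\,w(y)^{1-i},\\
\big(\E_s\big[|D^i\delta g_{s,t}(y)|^m+|D^i\delta g'_{s,t}(y)|^m\big]\big)^{1/m}&\le C_m\,w(y)^{1-i}|t-s|^\alpha,\\
\big|\E_sD^i(\delta g_{s,t}-g'_s\delta X_{s,t})(y)\big|&\le C_m\,w(y)^{1-i}|t-s|^{2\alpha}.
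\end{align*}
Here $g'_sx$ denotes the map $x'\mapsto g'_s(x\otimes x')$.
\end{assumption}

For example, one can take $g_t(y)=b(S_t,y)$, where $b$ is smooth with the corresponding bounds and $S$ solves a rough SDE with bounded random coefficients as in \cite{FHL}.

\begin{definition}\label{solud2}
A bounded pair $(Y,Z)$ solves \eqref{rbsde2} if $Y_T=\xi$ and, with $S$ as in Definition \ref{solud} for $F=f(Y,Z)$, the family
\[
\hat\Lambda_{u,v}=\delta Y_{u,v}-\delta S_{u,v}+g_u(Y_u)\delta X_{u,v}+(g'_u-Dg_u\,g_u)(Y_u)\XX_{u,v}
\]
is negligible.
\end{definition}

Thus \eqref{rbsde2} holds with the rough integral equal to the limit of compensated left-point sums, as in \cite{LT,FSZZ}. By (N3), $\hat\Lambda$ is negligible whenever these sums converge with the remainder estimates of the stochastic sewing lemma.

\begin{lemma}\label{field}
Under Assumption \ref{scvf}, suppose also that $g$ and $g'$ vanish outside a deterministic ball. Then there is an adapted flow $\phi$ with the following properties.
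\begin{enumerate}[(i)]
\item It satisfies Assumption \ref{cond}, with constants that do not depend on the ball.
\item A bounded pair solves \eqref{rbsde2} if and only if it solves $\mathrm{BSDE}(\xi,f,\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Construction of the flow.} Let $E$ be the Sobolev space $H^{k+7}(\R^k,\R^k)$, which embeds in $C_b^7$. Integrating Assumption \ref{scvf} in $y$ gives the same bounds in the norm of $E$, without the weight. The germ $\Xi_{s,t}=g_s\delta X_{s,t}+g'_s\XX_{s,t}$ satisfies
\[
\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}=-(\delta g_{s,u}-g'_s\delta X_{s,u})\delta X_{u,t}-\delta g'_{s,u}\XX_{u,t}.
\]
In $L^m(\Omega;E)$, this expression is $O(|t-s|^{2\alpha})$ and its $\E_s$-expectation is $O(|t-s|^{3\alpha})$. Since $2\alpha>1/2$ and $3\alpha>1$, the stochastic sewing lemma in Hilbert spaces \cite[Theorem 3.1]{Le} applies. The Riemann sums of $\Xi$ converge to an adapted $E$-valued process $A$, and for every $m$
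\begin{equation}\label{sew}
\|\delta A_{s,t}-\Xi_{s,t}\|_m\le C|t-s|^{2\alpha},\qquad\|\E_s(\delta A_{s,t}-\Xi_{s,t})\|_m\le C|t-s|^{3\alpha}.
\end{equation}

Put $R^A_{s,t}=\delta A_{s,t}-g_s\delta X_{s,t}$, and fix $\beta\in(1/3,\alpha)$. We have $\|R^A_{s,t}\|_m\le C|t-s|^{2\alpha}$ and
\[
R^A_{s,t}-R^A_{s,u}-R^A_{u,t}=\delta g_{s,u}\delta X_{u,t}.
\]
This identity replaces Chen's relation in the proof of the Kolmogorov criterion for rough paths \cite[Theorem 3.1]{FH}. After a modification, the H\"older norm
\[
\Theta=1+\sup_t|g_t|_E+\|g\|_\beta+\|R^A\|_{2\beta}
\]
therefore has moments of all orders.

So $(A,g)$ is pathwise a controlled rough path. By \cite[Section 7.1]{FH}, it lifts to an adapted rough path $\mathbf A=(A,\mathbb A)$ over $E$, with
\begin{equation}\label{lift}
|\mathbb A_{s,t}-(g_s\otimes g_s)\XX_{s,t}|\le C\Theta^2|t-s|^{3\beta},\qquad\|\mathbf A\|_{1/\beta;[s,t]}\le C\Theta|t-s|^\beta .
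\end{equation}
The evaluation map $y\mapsto(a\mapsto a(y))$ belongs to $Lip^6(\R^k,\mathcal L(E,\R^k))$. Let $\phi$ be the flow of the RDE with this vector field, driven by $\mathbf A$. By \eqref{euler} and \eqref{lift},
\begin{equation}\label{euler2}
\phi_{u,v}(y)=y+\delta A_{u,v}(y)+(Dg_u\,g_u)(y)\big(\delta X_{u,v}^{\otimes2}-\XX_{u,v}\big)+O(|v-u|^{3\beta}).
\end{equation}
Here and below, $O(\cdot)$ has an a.s.\ finite random constant.

\emph{Proof of (i).} Let $\chi$ be smooth, equal to one near $B_{3/8}$, and supported in $B_{1/2}$. For $x\in\R^k$ put
\[
g^x_t(y)=w(x)^{-1}\chi(y)\,g_t(x+w(x)y),
\]
and transform $g'$ in the same way. These fields satisfy the above bounds in $E$ uniformly in $x$, with constants that do not depend on the support of $g$. The bounds are conditional. They therefore hold on $[s,T]$ under $\PP(\,\cdot\mid B)$, uniformly over $B\in\F_s$ of positive probability.

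Hence the corresponding norm $\Theta^x$ on $[s,T]$ satisfies $\E_s(\Theta^x)^m\le C$ for each $m$. Take $m=2/\beta$. By \eqref{flowe}, \eqref{lift} and Markov's inequality, outside an event of $\PP_s$-probability at most $C_\eta h^2$, the flow $\phi^x_{u,t}$ of $g^x$ is $\eta$-close to the identity in $C^3$ for all $s\le u\le t\le(s+h)\wedge T$. If $\eta<1/8$, its trajectories from $B_{1/4}$ then stay where $\chi=1$. Uniqueness for RDEs gives
\[
\phi_{s,t}(x+w(x)y)=x+w(x)\phi^x_{s,t}(y),\qquad y\in B_{1/4}.
\]
Since $w$ is comparable to $w(x)$ on $D(x)$, Assumption \ref{cond} follows.

\emph{Proof of (ii).} Suppose that one of $\Lambda$ and $\hat\Lambda$ is negligible, and call it $\Lambda'$. Put $h=v-u$ and $\kappa=|\delta S_{u,v}|+|\Lambda'_{u,v}|$. By (N2), $\sum\kappa^2$ is bounded in probability. We drop the indices $u,v$ on increments. The definition of $\hat\Lambda$, or that of $\Lambda$ together with \eqref{euler2}, gives first $|\delta Y|=O(h^\beta+\kappa)$ and then
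\[
\delta Y=\delta S+\Lambda'-g_u(Y_u)\delta X+O(h^{2\beta}+h^\beta\kappa).
\]
Taylor's formula and the bound on $R^A$ give
\[
\delta A(Y_v)=\delta A(Y_u)+D(g_u\delta X)(Y_u)\,\delta Y+O\big(h^{2\beta}|\delta Y|+h^\beta|\delta Y|^2\big).
\]
Insert both expansions in \eqref{euler2} at $y=Y_v$. The terms in $\delta X^{\otimes2}$ cancel, and we are left with
\[
\Lambda-\hat\Lambda=(\delta A-\Xi)(Y_u)+D(g_u\delta X)(Y_u)\,(\delta S+\Lambda')+O\big(h^{3\beta}+h^\beta\kappa^2\big).
\]
The first term is negligible by \eqref{sew} and (N3), because evaluation at $Y_u$ is a bounded $\F_u$-measurable linear map on $E$. In the second term the coefficient is $\F_u$-measurable, since $X$ is deterministic, and it is bounded by $Ch^\alpha$. As $S$ is a semimartingale and $\Lambda'$ is negligible, this term is negligible too. The last term is negligible by (N3). So $\Lambda$ and $\hat\Lambda$ are both negligible.
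\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
With $\chi$ as above, multiply $g$ and $g'$ by $\chi(y/n)$. The new fields satisfy Assumption \ref{scvf} with constants independent of $n\ge1$. By Lemma \ref{field} and Theorem \ref{global}, in each of the three cases the truncated equation has a bounded solution. Its bound and its time interval do not depend on $n$. For large $n$, this solution stays where the cutoff equals one, so it solves \eqref{rbsde2}.

Conversely, any two bounded solutions of \eqref{rbsde2} solve the same truncated equation for large $n$. They coincide by Lemma \ref{field} and Theorem \ref{global}.
\end{proof}

\end{document}
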